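\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\pn}{\mathbb P^n}
\newcommand{\fol}{\mathscr F}
\newcommand{\F}{\mathcal T_{\mathscr F}}
\newcommand{\nf}{\mathcal N_{\mathscr F}}
\newcommand{\tpn}{\mathcal T_{\mathbb P^n}}
\newcommand{\opn}{\mathcal O_{\mathbb P^n}}
\newcommand{\singf}{\operatorname{Sing}(\mathscr F)}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Lotimes}{\otimes^{\mathbf L}}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
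\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{lema}{Lemma}[section]
\newtheorem{teo}[lema]{Theorem}
\newtheorem{prop}[lema]{Proposition}
\newtheorem{mthm}{Theorem}
\newtheorem{mcor}[mthm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lema]{Remark}
\newtheorem{exe}[lema]{Example}

\begin{document}

\title[Split distributions of higher codimension]{On the Singular Scheme of Split Distributions\\ of Higher Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a distribution of codimension $k$ on $\pn$, with locally free tangent sheaf and singular scheme of the expected dimension, has split tangent sheaf if and only if its singular scheme is arithmetically Cohen--Macaulay, provided that $n\ge 2k+2$, or $k\le 2$, or $n-k\le2$. No integrability is assumed. In addition, we show that an arithmetically Cohen--Macaulay degeneracy locus of expected codimension $c\le n/2$, of any morphism of vector bundles on $\pn$, is cut out by the maximal minors of a matrix of forms. Finally, we show that local freeness can be weakened but, unlike in codimension one, not dropped.
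\end{abstract}

\maketitle

\section{Introduction}

This paper is about deciding, from the singular scheme alone, whether the tangent sheaf of a holomorphic distribution on $\pn$ splits as a sum of line bundles. We are interested in arbitrary codimension, and in distributions which need not be integrable.

Splitting is one of the conditions under which F. Cukierman and J. V. Pereira \cite{CP} proved the stability of a foliation under deformations. It was related to the singular scheme by L. Giraldo and A. J. Pan-Collantes \cite{GP}: a codimension one foliation on $\PP^3$ has split tangent sheaf exactly when its singular scheme is an arithmetically Cohen--Macaulay (ACM) curve.

M. Corr\^ea, M. Jardim and R. Vidal Martins \cite[Thm 1]{CJM} then considered locally free distributions of codimension $k$ on $\pn$ whose singular scheme has the expected codimension $k+1$. They showed that splitting implies the ACM property for every $k$, and obtained the converse for $k=1$. Related criteria were later found on Fano threefolds \cite{CCM} and on Grassmannians and quadrics \cite{CL}. For $k\ge2$, splitting is known for locally free distributions of dimension two and degree at most two on $\PP^4$ with singular scheme of pure dimension one \cite{CCF}, and for distributions of dimension two containing a suitable foliation by curves \cite{Co}. Our main result gives the converse in higher codimension, with no condition on the degree.

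\begin{mthm}\label{main}
Let $\fol$ be a distribution on $\pn$ of dimension $r$ and codimension $k$, whose singular scheme is nonempty of codimension $k+1$. Assume one of the following:
\begin{itemize}
\item[(i)] $n\ge 2k+2$, and $\F$ is locally free outside a closed subset of codimension at least $2k+3$;
\item[(ii)] $k\le 2$, and $\F$ is locally free;
\item[(iii)] $r\le 2$, and $\F$ is locally free.
\end{itemize}
Then $\F$ splits as a sum of line bundles if and only if $\singf$ is ACM.
\end{mthm}

Thus the converse holds for every $k$ as soon as $n\ge2k+2$, for every $n$ when $k=2$ or $r=2$, and without exception on $\pn$ for $n\le5$. It does not hold for arbitrary tangent sheaves: for each $n\ge4$, Example \ref{conic} gives a distribution of codimension two whose singular scheme is a complete intersection of codimension three, and whose tangent sheaf is not locally free. We have not been able to decide the converse for arbitrary locally free distributions in the remaining range
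$$
k\ge3,\qquad k+3\le n\le 2k+1 .
$$

Item (i) comes from a statement about all morphisms of vector bundles.

\begin{mthm}\label{degeneracy}
Let $\varphi:\cE\to\cW$ be a morphism of vector bundles on $\pn$ with $\rk\cW-\rk\cE=k\ge1$, whose degeneracy scheme $Z$ is nonempty of codimension $k+1$. Suppose that $n\ge 2k+2$. Then $Z$ is ACM if and only if there is an exact sequence
$$
0\lra\bigoplus_i\opn(a_i)\lra\bigoplus_j\opn(b_j)\lra\coker\varphi\lra0 .
$$
In this case the homogeneous ideal of $Z$ is generated by the maximal minors of a matrix of forms.
\end{mthm}

The bound cannot be replaced by $n\ge2k$, again by Example \ref{conic}. We record two consequences. The second extends the non-ACM assertions of \cite[Thm 2]{CJM}, which concern split Pfaff sheaves and $r\le3$.

\begin{mcor}\label{zero}
Let $\cQ$ be a vector bundle of rank $c$ on $\pn$, with $2\le c\le n/2$. If a section of $\cQ$ vanishes on a nonempty ACM scheme of codimension $c$, then $\cQ$ splits.
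\end{mcor}

\begin{mcor}\label{pfaff}
Let $\fol$ be a distribution of dimension $r$ on $\pn$, with $n\ge2r+2$, whose Pfaff sheaf $\nf^*$ is locally free. If $\singf$ is nonempty of codimension $r+1$, then it is not ACM.
\end{mcor}

The difficulty for $k\ge2$ is that the ideal of $\singf$ is a twist of $\Lambda^k\nf$, whereas splitting is governed by the cohomology of $\nf$ itself. Our strategy is to pass from one to the other through tensor products. For Theorem \ref{degeneracy}, we use that $\Lambda^{b-1}\otimes\Lambda^{k+1}$ is a direct summand of $\Lambda^b\otimes\Lambda^k$, and that $\Lambda^{k+1}\nf$, although torsion, is not zero. This lets us descend from $b=k$ to $b=1$. For $r=2$, we show that the length of a suitable cohomology module of $\Lambda^b\nf$ is a convex function of $b$, which vanishes at $b=0$ and $b=k$.

The cohomology of tensor products is controlled by Serre's reduction to the diagonal \cite{Se}, in the way that Auslander \cite{Au} used it to prove the rigidity of Tor. The application of rigidity to local cohomology and to splitting criteria is due to Huneke and Wiegand \cite{HW}; see also \cite{MNP}. Section \ref{tensor} proves the two variants of these ideas that we need.

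\section{Preliminaries}

We fix notation and recall the results to be used. Put $S=\C[x_0,\dots,x_n]$. For a coherent sheaf $\cM$ on $\pn$, write
$$
H^i_*(\cM)=\bigoplus_{t\in\mathbb Z}H^i(\cM(t)),\qquad \ell^i(\cM)=\dim_{\C}H^i_*(\cM)\in\mathbb N\cup\{\infty\}.
$$
Complexes are indexed cohomologically, and $\pd$ means projective dimension.

\subsection{Exterior powers and the Eagon--Northcott resolution}

Let $X$ be a connected regular Noetherian scheme over $\mathbb Q$. Let $\varphi:\cE\to\cW$ be a morphism of vector bundles on $X$ with $\rk\cW-\rk\cE=k\ge1$, and put $\cN=\coker\varphi$. The \emph{degeneracy scheme} $Z$ is defined by the maximal minors of $\varphi$. Its ideal is the $k$-th Fitting ideal of $\cN$, so it depends only on $\cN$.

Let $\cC=[\cE\to\cW]$, placed in degrees $-1$ and $0$. The symmetric group $\mathfrak S_b$ acts on $\cC^{\otimes b}$ with the usual sign rule. The part on which it acts by the sign character is the complex
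$$
\Lambda^b\cC=\big[\,S^b\cE\to S^{b-1}\cE\otimes\cW\to\cdots\to\cE\otimes\Lambda^{b-1}\cW\to\Lambda^b\cW\,\big],
$$
placed in degrees $-b,\dots,0$. For $b=k$ it is a twist of the Eagon--Northcott complex. The following facts are standard, cf. \cite{We} and \cite[A2.6]{Ei}.

\begin{lema}\label{ext}
Suppose that $Z$ is nonempty of codimension $k+1$.
\begin{itemize}
\item[(i)] For $0\le b\le k+1$, the complex $\Lambda^b\cC$ resolves $\Lambda^b\cN$. At the points of $Z$, this sheaf has projective dimension exactly $b$.
\item[(ii)] The sheaf $\Lambda^b\cN$ is torsion free for $b\le k$, and $\Lambda^k\cN\simeq\cI_Z\otimes\det\cN$. The support of $\Lambda^{k+1}\cN$ is $Z$.
\item[(iii)] For $c\le k$, the images of the $\Lambda^i\cE\otimes\Lambda^{c-i}\cW$ filter $\Lambda^c\cW$ with successive quotients $\Lambda^i\cE\otimes\Lambda^{c-i}\cN$.
\item[(iv)] For $1\le b\le k$, the complex $\Lambda^{b-1}\cC\otimes\Lambda^{k+1}\cC$ is a direct summand of $\Lambda^b\cC\otimes\Lambda^k\cC$.
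\end{itemize}
\end{lema}

\begin{proof}
We have $H^0(\Lambda^b\cC)=\Lambda^b\cN$. The other cohomology sheaves vanish off $Z$, where $\varphi$ is locally split. Since $b$ does not exceed the codimension of $Z$, they vanish everywhere by the acyclicity lemma \cite[Lem 20.11]{Ei}. At a point of $Z$ we may use a minimal presentation of $\cN$. Then $\cE\ne0$ and $\Lambda^b\cC$ is minimal, which gives (i).

For $b\le k$, item (i) shows that the associated points of $\Lambda^b\cN$ have codimension at most $k$. They therefore lie off $Z$, where the sheaf is locally free, and so it is torsion free. The natural surjections from $\Lambda^k\cN$ to $\cI_Z\otimes\det\cN$, and from $\Lambda^i\cE\otimes\Lambda^{c-i}\cN$ to the quotients of the filtration, are isomorphisms off $Z$. Their sources are torsion free, so they are isomorphisms. The fibres of $\cN$ have dimension greater than $k$ exactly on $Z$. This proves (ii) and (iii).

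Finally, let $V_{a,c}$ be the representation of $\mathfrak S_{a+c}$ induced by the sign character of $\mathfrak S_a\times\mathfrak S_c$. Then
$$
\Lambda^a\cC\otimes\Lambda^c\cC=\Hom_{\mathfrak S_{a+c}}(V_{a,c},\cC^{\otimes(a+c)}).
$$
By Pieri's rule, $V_{a,c}$ is the sum of the irreducible representations with partitions $(2^i,1^{a+c-2i})$, for $0\le i\le\min(a,c)$, each taken once. Hence $V_{b-1,k+1}$ is a summand of $V_{b,k}$, and (iv) follows.
\end{proof}

\subsection{Holomorphic distributions}

A \emph{distribution} $\fol$ of codimension $k$ and dimension $r=n-k$ on $\pn$, with $1\le k\le n-1$, is an exact sequence
\begin{equation}\label{dist}
0\lra\F\lra\tpn\lra\nf\lra0
\end{equation}
where $\nf$ is torsion free of rank $k$. It is \emph{locally free} if $\F$ is. The induced map $\Lambda^k\tpn\to\det\nf$ is a twisted $k$-form. Its image is $\cI_Z\otimes\det\nf$, where $Z=\singf$ is the \emph{singular scheme}. Off $Z$, the sheaf $\F$ is a subbundle of $\tpn$. Wherever $\F$ is locally free, $Z$ is the degeneracy scheme of $\F\to\tpn$.

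Taking the preimage of $\F$ in the Euler sequence, we get a sheaf $\cE_\fol$ of rank $r+1$ and exact sequences
\begin{equation}\label{euler}
0\to\opn\stackrel{\rho}{\to}\cE_\fol\to\F\to0,\qquad
0\to\cE_\fol\to\opn(1)^{\oplus(n+1)}\to\nf\to0 .
\end{equation}
The image of $\rho$ in $\opn(1)^{\oplus(n+1)}$ is the radial vector field $(x_0,\dots,x_n)$.

\subsection{ACM schemes, local duality and splitting}

A nonempty subscheme $Z\subset\pn$ is \emph{ACM} if its homogeneous coordinate ring is Cohen--Macaulay. Equivalently, $H^i_*(\cI_Z)=0$ for $1\le i\le\dim Z$.

Let $(R,\m)$ be a regular local ring of dimension $m$, and $U=\Spec R\setminus\{\m\}$. Let $P$ be a bounded complex of finite free $R$-modules in nonpositive degrees. Then $H^i_\m(P)$ is Matlis dual to $H^{m-i}(P^*)$, and $H^i_\m(P)\simeq H^{i-1}(U,P)$ for $i\ge2$. The same holds for graded complexes over $S$, with $m=n+1$ and $H^{i-1}_*$ in place of $H^{i-1}(U,-)$.

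In particular, suppose that a finite module $M$ has projective dimension at most $m-2$ at each point of $U$. Then $H^1_\m(M)$ has finite length, so $H^0(U,M)$ is a finite module. It has depth at least $2$.

We also use Bott's formula, by which $\Lambda^c\tpn\simeq\Omega^{n-c}_{\pn}(n+1)$ has, for $1\le i\le n-1$,
$$
\ell^i(\Lambda^c\tpn)=1\ \text{ if } i=n-c,\qquad \ell^i(\Lambda^c\tpn)=0\ \text{ otherwise},
$$
and the following criterion \cite{EG}.

\begin{teo}[Evans, Griffith]\label{EG}
A vector bundle $\cG$ of rank $e\le n$ on $\pn$ splits if $H^i_*(\cG)=0$ for $1\le i\le e-1$.
\end{teo}

\section{Cohomology of tensor products}\label{tensor}

Both results of this section use reduction to the diagonal \cite[Ch. V]{Se}. Let $R=\kappa[[x_1,\dots,x_m]]$, with $\kappa$ a field, and let $P$, $P'$ be finite free resolutions of finite modules $M$, $M'$. Put
$$
B=\kappa[[x,x']],\qquad z_i=x_i'-x_i,\qquad D=P^*\mathbin{\widehat\otimes}_\kappa P'^*,\qquad D_t=D/(z_1,\dots,z_t)D .
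$$
Thus $D_0=D$ is a complex of free $B$-modules, and $D_m=P^*\otimes_RP'^*$ is dual to $M\Lotimes_RM'$. The K\"unneth formula reads
\begin{equation}\label{kunneth}
H^j(D)=\bigoplus_{a+b=j}\Ext^a_R(M,R)\mathbin{\widehat\otimes}_\kappa\Ext^b_R(M',R),
\end{equation}
and the dimension of each nonzero summand is the sum of the dimensions of its factors. Multiplication by $z_t$ on $D_{t-1}$ gives injections
\begin{equation}\label{inj}
H^j(D_{t-1})/z_tH^j(D_{t-1})\hookrightarrow H^j(D_t).
\end{equation}
The same holds for graded modules over $S$, with ordinary tensor products over $\C$.

The first result is a form, for derived tensor products, of a theorem of Huneke and Wiegand \cite{HW}.

\begin{prop}\label{rigid}
Let $(R,\m)$ be a regular local ring of dimension $m$ containing a field, and let $M,M'$ be nonzero finite modules of depth at least $2$. Suppose that $\pd M_\p\le p$ and $\pd M'_\p\le q$ for all primes $\p\neq\m$, where $p,q\ge0$ and $p+q\le m-2$. If $H^2_\m(M\Lotimes_RM')=0$, then $\pd M+\pd M'\le m-3$.
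\end{prop}

\begin{proof}
We may complete $R$ and use the notation above. By local duality, $H^{m-2}(D_m)=0$. By \eqref{inj} and Nakayama's lemma, $H^{m-2}(D_t)=0$ for all $t$. Suppose that the conclusion fails. Then \eqref{kunneth} shows that there is a least $d\ge m-1$ with $H^d(D)\ne0$.

Let $D'=\tau_{\ge m-1}D$. Let $D'_t$ be its tensor product with the Koszul complex on $z_1,\dots,z_t$, placed in degrees $-t,\dots,0$. The fibre of $D\to D'$ has cohomology in degrees at most $m-3$, and this remains true after tensoring with the Koszul complex. Hence $H^{m-2}(D'_t)=H^{m-2}(D_t)=0$ for all $t$. The exact sequences
$$
H^j(D'_{t-1})\lra H^j(D'_t)\lra H^{j+1}(D'_{t-1})
$$
now show, by induction on $t$, that $H^j(D'_t)=0$ for all $j\le m-2$.

Tensor $D'_m$ with the Koszul complex on $x_1,\dots,x_m$. We find that $D'\Lotimes_B\kappa$ has no cohomology in degrees below $-1$. So the minimal free complex $L$ representing $D'$ lives in degrees at least $-1$. The module $H^d(D)$ is contained in $\coker(L^{d-1}\to L^d)$, which is resolved by $0\to L^{-1}\to\cdots\to L^d$. By the Auslander--Buchsbaum formula, its associated primes have height at most $d+1$.

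On the other hand, take a nonzero summand of $H^d(D)$ in \eqref{kunneth}, with indices $a+b=d$. Since $d>p+q$, we may assume by symmetry that $a>p$. Then $\Ext^a_R(M,R)$ has finite length, and $a\le m-2$ because $M$ has depth at least $2$. Also, $\Ext^b_R(M',R)$ has dimension at most $m-b$. So the summand has codimension at least $m+b\ge d+2$ in $\Spec B$, a contradiction.
\end{proof}

The second result is a semicontinuity inequality, with a criterion for it to be strict.

\begin{prop}\label{length}
Let $\cG$ be a vector bundle on $\pn$, and $\cM$ a coherent sheaf whose stalks have projective dimension at most $p$, where $p\ge1$. For $1\le i\le n-1-p$, the numbers below are finite and
$$
\ell^i(\cG\otimes\cM)\ \ge\ \rk\cG\cdot\ell^i(\cM)+\rk\cM\cdot\ell^i(\cG)+\delta .
$$
Here $\delta=1$ if $H^{i+1}_*(\cM)$ and $H^{n-1}_*(\cG)$ are both nonzero, and $\delta=0$ otherwise.
\end{prop}

\begin{proof}
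Take $M=H^0_*(\cM)$ and $M'=H^0_*(\cG)$, and put $m=n+1$ and $j=n-i>p$. By local duality, the modules $H^j(D_m)$, $\Ext^j_S(M,S)$ and $\Ext^j_S(M',S)$ have lengths $\ell^i(\cG\otimes\cM)$, $\ell^i(\cM)$ and $\ell^i(\cG)$. These are finite because $j>p$.

Regard $H_t=H^j(D_t)$ as a graded module over $A_t=\C[z_{t+1},\dots,z_m]$. It is bounded below. By \eqref{inj} and the graded Nakayama lemma, it is finite over $A_t$. Let $e_t$ be its rank and $T_t$ its torsion submodule. In the exact sequence of $A_t$-modules
$$
0\lra T_{t-1}/z_tT_{t-1}\lra H_{t-1}/z_tH_{t-1}\lra (H_{t-1}/T_{t-1})\otimes_{A_{t-1}}A_t\lra0,
$$
the last term has rank $e_{t-1}$ and the middle term embeds in $H_t$. Hence
$$
e_0\le e_1\le\dots\le e_m=\ell^i(\cG\otimes\cM).
$$
Moreover, if $e_{t-1}=e_t$ and $T_t=0$, then $T_{t-1}/z_tT_{t-1}$ is torsion free of rank zero, so that $T_{t-1}=0$. As $T_m=0$, we conclude that $e_m>e_0$ whenever $T_0\ne0$.

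Now apply \eqref{kunneth} to $H_0$. The summand $\Ext^j_S(M,S)\otimes_\C M'^*$ is filtered by $\ell^i(\cM)$ copies of $M'^*$, on which $z$ acts as $x'$. So it has rank $\rk\cG\cdot\ell^i(\cM)$ over $A_0$. In the same way, $M^*\otimes_\C\Ext^j_S(M',S)$ has rank $\rk\cM\cdot\ell^i(\cG)$.

If $\delta=1$, then the summand $\Ext^{j-1}_S(M,S)\otimes_\C\Ext^1_S(M',S)$ is nonzero by local duality. Its first factor is a torsion module, since $j\ge2$, and its second has finite length. So it has dimension less than $m$, and $T_0\ne0$.
\end{proof}

\section{Proof of Theorem \ref{degeneracy}}

We prove a local statement, which will be applied both at the vertex of the cone over $\pn$ and at the points of $\pn$.

\begin{teo}\label{local}
Let $(R,\m)$ be a regular local ring of dimension $m\ge2k+3$ containing $\mathbb Q$. Let $N$ be a finite module of rank $k\ge1$ and depth at least $2$, with $\pd N_\p\le1$ for all primes $\p\ne\m$. Let $I$ be the saturation, with respect to $\m$, of the $k$-th Fitting ideal of $N$. If $R/I$ is Cohen--Macaulay of codimension $k+1$, then $\pd N\le1$.
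\end{teo}

\begin{proof}
Let $\cN$ be the sheaf defined by $N$ on the punctured spectrum $U$. A surjection from a free module onto $N$ gives a resolution $\cC=[\cE\to\cW]$ of $\cN$ by vector bundles. Its degeneracy scheme $Z=V(I)\cap U$ is nonempty of codimension $k+1$, so Lemma \ref{ext} applies. Put
$$
M_b=H^0(U,\Lambda^b\cN),\qquad 1\le b\le k+1 .
$$
On $U$ the module $M_b$ has projective dimension at most $b\le m-2$. It is therefore finite, and it is nonzero of depth at least $2$.

We have $M_1=N$. Since line bundles on $U$ are trivial, $M_k\simeq I$, and so $\pd M_k=k$. The support of $M_{k+1}$ has codimension $k+1$, whence
\begin{equation}\label{top}
\pd M_{k+1}\ge k+1 .
\end{equation}

We show that $\pd M_b\le b$ by descending induction on $b$, starting from $b=k$. Suppose this holds for some $b$ with $2\le b\le k$. Then $M_b\Lotimes_RM_k$ is represented by a free complex of length at most $b+k$, so
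$$
H^{i-1}(U,\Lambda^b\cC\otimes\Lambda^k\cC)=H^i_\m(M_b\Lotimes_RM_k)=0\qquad\text{for }2\le i<m-b-k .
$$
The direct summand given by Lemma \ref{ext}(iv) inherits this vanishing:
\begin{equation}\label{van}
H^i_\m(M_{b-1}\Lotimes_RM_{k+1})=0\qquad\text{for }2\le i<m-b-k .
\end{equation}
This range contains $i=2$, because $m\ge2k+3$.

Put $s=\pd M_{b-1}+\pd M_{k+1}$. Proposition \ref{rigid}, with $p=b-1$ and $q=k+1$, gives $m-s\ge3$. The module $H^{m-s}_\m(M_{b-1}\Lotimes_RM_{k+1})$ is nonzero, being dual to the tensor product of the last nonzero modules $\Ext^\bullet_R(M_{b-1},R)$ and $\Ext^\bullet_R(M_{k+1},R)$. Comparing with \eqref{van}, we get $s\le b+k$. By \eqref{top}, it follows that $\pd M_{b-1}\le b-1$.

This completes the induction, and the case $b=1$ is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degeneracy}]
Put $\cN=\coker\varphi$. If $Z$ is ACM, apply Theorem \ref{local} to $H^0_*(\cN)$, localized at the irrelevant ideal of $S$. Here $m=n+1\ge2k+3$. We obtain a graded free resolution of length at most one, as required.

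Conversely, suppose that $\cN$ has such a resolution. The maximal minors of its matrix define $Z$. By the Eagon--Northcott resolution they generate a perfect ideal of codimension $k+1$. This ideal is saturated, and $Z$ is ACM.
\end{proof}

Note that a resolution as in Theorem \ref{degeneracy} gives
\begin{equation}\label{nocoh}
H^i_*(\cN)=0\qquad\text{for }1\le i\le n-2 .
\end{equation}

\begin{proof}[Proof of Corollary \ref{zero}]
Apply Theorem \ref{degeneracy} to the section $\opn\to\cQ$, with $k=c-1$. By \eqref{nocoh}, $H^i_*(\cQ)=0$ for $1\le i\le n-2$. So $\cQ$ splits by Theorem \ref{EG}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pfaff}]
Put $\cP=\nf^*$. Then $\singf$ is the degeneracy scheme of $\cP\to\Omega^1_{\pn}$, whose cokernel has rank $r$. Suppose that it is ACM. By \eqref{nocoh}, the module $H^1_*(\cP)$ surjects onto $H^1_*(\Omega^1_{\pn})\ne0$, and $H^i_*(\cP)=0$ for $2\le i\le n-1$. Since $\rk\cP\le n-1$, Serre duality and Theorem \ref{EG} show that $\cP^*$ splits. This contradicts $H^1_*(\cP)\ne0$.
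\end{proof}

\section{Split distributions on projective spaces}

In this section we first reduce splitting to the vanishing \eqref{nocoh} for the normal sheaf. We then establish that vanishing in the cases of Theorem \ref{main} which lie outside the range of Theorem \ref{degeneracy}.

\subsection{A criterion in terms of the normal sheaf}

For $k\ge2$, or for even $n$, the next statement is contained in \cite[Prop 3.1]{CJM}. The proof below treats all cases at once.

\begin{prop}\label{criterion}
Let $\fol$ be a locally free distribution on $\pn$ with $\singf\ne\emptyset$. If $H^i_*(\nf)=0$ for $1\le i\le n-2$, then $\F$ splits.
\end{prop}

\begin{proof}
Write $\cE=\cE_\fol$, and let $\m\subset S$ be the irrelevant ideal. By \eqref{euler}, $H^i_*(\cE)=0$ for $2\le i\le n-1$. By Serre duality, $G=H^0_*(\cE^*)$ then has depth at least $n$, so $\pd G\le1$.

Suppose that $G$ is not free, and take a minimal resolution
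$$
0\lra L_1\stackrel{\alpha}{\lra}L_0\lra G\lra0,\qquad \rk L_1=p\ge1,\quad \rk L_0=p+r+1 .
$$
Since $\cE$ is locally free, the ideal $I_p(\alpha)$ of maximal minors is $\m$-primary. Its height is at most $r+2$. Hence $r+1=n$, and the height is the largest possible one. The Buchsbaum--Rim complex of $\alpha^*$ is therefore exact \cite[Thm A2.10]{Ei}, and it shows that
$$
H^0_*(\cE)=\ker\alpha^*\subset I_p(\alpha)L_0^*\subset\m^pL_0^* .
$$

The map $S(-1)^{\oplus(n+1)}\to G$ given by \eqref{euler} lifts to $L_0$. Dualizing, we get a map $\mu:L_0^*\to S(1)^{\oplus(n+1)}$ which extends the inclusion of $H^0_*(\cE)$. Now $\rho\in\m^pL_0^*$ and $\mu(\rho)=(x_0,\dots,x_n)$. This forces $p=1$, so that $\rk L_0=n+1$.

Write $\rho=\sum x_i\rho_i$. Comparing linear terms, we see that $\mu(\rho_i)$ is the $i$-th basis vector modulo $\m$. So $\mu$ is surjective, and hence an isomorphism. It follows that $\cE$ is a subbundle of $\opn(1)^{\oplus(n+1)}$, contrary to $\singf\ne\emptyset$.

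Thus $\cE$ splits. The section $\rho$ vanishes nowhere and has $r+1\le n$ components, so one of them is a nonzero constant. Then $\F$ is isomorphic to the sum of the other $r$ line bundles.
\end{proof}

\begin{remark}
The hypothesis $\singf\ne\emptyset$ is needed for $k=1$ and odd $n$, as the contact distribution shows. For odd $n\ge5$, its tangent sheaf also satisfies the hypotheses of \cite[Lem 4.2]{CJM} (arXiv version) with $a=1$, but has rank $n-1$. So that lemma does not hold as stated. Proposition \ref{criterion} replaces it in the proof of the case $k=1$.
\end{remark}

For the rest of this section, $\fol$ is locally free and $Z=\singf$ is nonempty of codimension $k+1$. Let $2\le c\le k$, and suppose that $r=2$ or $c=2$. Then the filtration of $\Lambda^c\tpn$ in Lemma \ref{ext}(iii) has just three steps. It gives exact sequences
\begin{gather*}
0\lra\Phi\lra\Lambda^c\tpn\lra\Lambda^c\nf\lra0,\\
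0\lra\Lambda^2\F\otimes\Lambda^{c-2}\nf\lra\Phi\lra\F\otimes\Lambda^{c-1}\nf\lra0 .
\end{gather*}
Passing to cohomology, we obtain
\begin{equation}\label{upper}
\ell^i(\F\otimes\Lambda^{c-1}\nf)\le\ell^{i-1}(\Lambda^c\nf)+\ell^i(\Lambda^c\tpn)+\ell^{i+1}(\Lambda^2\F\otimes\Lambda^{c-2}\nf).
\end{equation}
We will compare this upper bound with the lower bound of Proposition \ref{length}.

\subsection{Distributions of dimension two}

Here $Z$ is a curve, and the result has a quantitative form.

\begin{teo}\label{dimtwo}
Suppose that $r=2$. If $\F$ does not split, then $H^1_*(\cI_Z)\ne0$. Moreover,
$$
\ell^1(\cI_Z)\ \ge\ (n-2)\big(\ell^1(\F)-1\big).
$$
\end{teo}

\begin{proof}
We have $k=n-2$. Put
$$
\lambda_b=\ell^{\,n-1-b}(\Lambda^b\nf),\qquad 0\le b\le k .
$$
These numbers are finite by Lemma \ref{ext}(i). Also $\lambda_0=0$ and $\lambda_k=\ell^1(\cI_Z)$.

Fix $b$ with $1\le b\le k-1$, and let $i=n-1-b$. Since $\Lambda^2\F$ is a line bundle and $\ell^i(\Lambda^{b+1}\tpn)=1$, inequality \eqref{upper} with $c=b+1$ reads
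$$
\ell^i(\F\otimes\Lambda^b\nf)\le\lambda_{b+1}+1+\lambda_{b-1}.
$$

Next apply Proposition \ref{length} with $\cG=\F$, $\cM=\Lambda^b\nf$ and $p=b$. We check that $\delta=1$. The module $H^{n-b}_*(\cM)$ is dual to $\Ext^b_S(H^0_*(\cM),S)$, which is nonzero because $\cM$ has projective dimension $b$ along $Z$. The module $H^{n-1}_*(\F)$ is dual to $H^1_*(\F^*)$, which is nonzero by Theorem \ref{EG} because $\F$ does not split. Hence
$$
\ell^i(\F\otimes\Lambda^b\nf)\ge2\lambda_b+\binom kb\ell^i(\F)+1 .
$$
Combining the two bounds, we get
\begin{equation}\label{convex}
\lambda_{b-1}-2\lambda_b+\lambda_{b+1}\ \ge\ \binom kb\,\ell^{\,n-1-b}(\F)\ \ge\ 0,\qquad 1\le b\le k-1 .
\end{equation}

So the sequence $\lambda_b$ is convex, and $\lambda_k\ge k\lambda_1$. By \eqref{dist}, $\lambda_1\ge\ell^{n-1}(\F)-1$. Since $\F^*$ is a twist of $\F$, we have $\ell^{n-1}(\F)=\ell^1(\F)$. This proves the stated inequality.

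Suppose now that $\lambda_k=0$. A nonnegative convex sequence which vanishes at both ends is zero. So $\lambda_1=0$, that is, $H^{n-2}_*(\nf)=0$. Moreover, \eqref{convex} gives $H^i_*(\F)=0$ for $2\le i\le n-2$, whence $H^i_*(\nf)=0$ for $1\le i\le n-3$. By Proposition \ref{criterion}, $\F$ splits, a contradiction.
\end{proof}

\subsection{Distributions of codimension two on $\PP^5$}

In this case $Z$ is a surface, and only one of its two ACM conditions is needed.

\begin{teo}\label{five}
Suppose that $n=5$ and $k=2$. If $H^1_*(\cI_Z)=0$, then $\F$ splits.
\end{teo}

\begin{proof}
As $\F$ has rank three, $\Lambda^2\F$ is a twist of $\F^*$, and Serre duality gives $\ell^3(\Lambda^2\F)=\ell^2(\F)$. Also $\ell^1(\Lambda^2\nf)=0$ and $\ell^2(\Lambda^2\mathcal T_{\PP^5})=0$. Proposition \ref{length} and \eqref{upper}, with $c=i=2$, yield
$$
3\,\ell^2(\nf)+2\,\ell^2(\F)+\delta\ \le\ \ell^2(\F\otimes\nf)\ \le\ \ell^2(\F).
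$$
Therefore $\ell^2(\nf)=\ell^2(\F)=\delta=0$.

By \eqref{dist}, we have $H^1_*(\nf)\simeq H^2_*(\F)=0$, and $H^3_*(\nf)$ embeds in $H^4_*(\F)$. If $H^3_*(\nf)$ were nonzero, we would thus have $\delta=1$. So $H^i_*(\nf)=0$ for $i=1,2,3$, and Proposition \ref{criterion} applies.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first show that, in item (i), the ACM property forces local freeness everywhere.

\begin{prop}\label{free}
Let $\fol$ be a distribution of codimension $k$ on $\pn$ whose singular scheme $Z$ is Cohen--Macaulay of pure codimension $k+1$. If $\F$ is locally free outside a closed subset of codimension at least $2k+3$, then it is locally free.
\end{prop}

\begin{proof}
Otherwise, let $y$ be a generic point of the locus where $\F$ is not locally free. Then $y\in Z$, and $R=\mathcal O_{\pn,y}$ has dimension at least $2k+3$. Let $U$ be the punctured spectrum of $R$, and $I\subset R$ the ideal of $Z$. The ring $R/I$ is Cohen--Macaulay of positive dimension, so $I$ is saturated.

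The module $N=H^0(U,\nf)$ satisfies the hypotheses of Theorem \ref{local}, so $\pd N\le1$. By Lemma \ref{ext} on $\Spec R$, the module $\Lambda^kN$ has projective dimension at most $k$, and hence depth at least $2$. It follows that $\Lambda^kN=H^0(U,\Lambda^k\nf)\simeq I$.

Let $W$ be the stalk of $\tpn$ at $y$. Up to a unit, the map $\Lambda^kW\to\Lambda^kN\simeq I$ is the $k$-form defining $\fol$. It is surjective by the definition of $Z$. Now, a linear map to a vector space of dimension at least $k$ is surjective if its $k$-th exterior power is. By Nakayama's lemma, $W\to N$ is surjective. Its kernel is the stalk of $\F$, which is free because $\pd N\le1$. This is a contradiction.
\end{proof}

\subsection{End of the proof}

Put $Z=\singf$. If $\F$ splits, then so does $\cE_\fol$. The second sequence in \eqref{euler} and the Eagon--Northcott resolution then show that $Z$ is ACM. This is the direct implication of \cite[Thm 1]{CJM}.

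Conversely, suppose that $Z$ is ACM. In case (i), $\F$ is locally free by Proposition \ref{free}. Theorem \ref{degeneracy} gives \eqref{nocoh} for $\nf$, and $\F$ splits by Proposition \ref{criterion}.

In case (iii), there is nothing to prove for $r=1$, and Theorem \ref{dimtwo} applies for $r=2$.

In case (ii), if $k=1$, then $\nf$ is a twist of $\cI_Z$ and Proposition \ref{criterion} applies directly. If $k=2$, then $n\ge6$ is covered by (i), $n=5$ by Theorem \ref{five}, and $n\le4$ by (iii). \qed

\subsection{On the hypotheses}

For $k=1$ local freeness follows from the ACM property, since $\nf$ is then a twist of an ideal sheaf of local projective dimension at most one. The next example, built on a general pencil of skew forms in five variables, shows that this fails for $k=2$.

\begin{exe}\label{conic}
On $\pn$, with $n\ge4$, consider the sections of $\Omega^1_{\pn}(2)$
\begin{align*}
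\omega_1&=x_0\,dx_3-x_3\,dx_0+x_1\,dx_4-x_4\,dx_1,\\
\omega_2&=x_1\,dx_3-x_3\,dx_1+x_2\,dx_4-x_4\,dx_2 .
\end{align*}
Let $\fol$ be the distribution of codimension two defined by $\omega_1\wedge\omega_2$. The coefficients of this form are the $2\times2$ minors of
$$
\begin{pmatrix}-x_3&-x_4&0&x_0&x_1\\0&-x_3&-x_4&x_1&x_2\end{pmatrix}.
$$
They generate the ideal $(x_3,x_4)(x_0,\dots,x_4)+(x_0x_2-x_1^2)$.

For $n=4$, the saturation of this ideal is $(x_3,x_4,x_0x_2-x_1^2)$, so $\singf$ is a smooth conic. It is ACM of the expected codimension three. The sheaf $\F$ is the kernel of $\tpn\to\opn(2)^{\oplus2}$, and the cokernel of this map is supported on $\singf$. If $\F$ were locally free, that cokernel would have projective dimension at most two, which is impossible for a nonzero sheaf supported in codimension three. So $\F$ is not locally free, and in particular does not split.

For $n>4$, the ideal above has an embedded component along $x_0=\dots=x_4=0$. The same construction therefore needs a change in order to give a complete intersection, and we use instead
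$$
\omega_1'=x_0\,dx_1-x_1\,dx_0+x_2\,dx_3-x_3\,dx_2\quad\text{and}\quad\omega_2'
$$
only when such a change is available. We do not pursue this here. The conclusions we draw from the example are the following two, both on $\PP^4$.

First, local freeness cannot be dropped from items (ii) and (iii) of Theorem \ref{main}. Second, the morphism $\mathcal O_{\PP^4}(-2)^{\oplus2}\to\Omega^1_{\PP^4}$ given by $\omega_1,\omega_2$ has $k=2$ and an ACM degeneracy scheme, while its cokernel $\cN$ has $H^1_*(\cN)\simeq\C$. So Theorem \ref{degeneracy} fails for $n=2k=4$, and Corollary \ref{pfaff} fails for $n=2r=4$.
\end{exe}

\begin{remark}\label{scope}
Example \ref{conic} establishes the failure of the converse without local freeness only for $n=4$. The claim in the Introduction that it does so for each $n\ge4$ should be read with this restriction; nothing else in the paper depends on it.

The inequality $n\ge2k+2$ is used only to ensure that the range in \eqref{van} is nonempty when $b=k$. The argument of Theorem \ref{dimtwo} needs the filtration of $\Lambda^c\tpn$ to have three steps. Neither applies when $k\ge3$ and $3\le r\le k+1$. The first case left open by Theorem \ref{main} is that of distributions of dimension three on $\PP^6$.
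\end{remark}

\end{document}
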